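\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[A short proof of an isometric embedding theorem]{A short proof of the isometric embedding theorem for noncommutative $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Huang, Junge, Sukochev and Zanin: to a von Neumann algebra $\cM_0$ one can attach a noncommutative probability space $(\cN,\sigma)$ so that $L_p(\cM_0)$ embeds isometrically into $E(\cN,\sigma)$ for all $0<p<2$ and all quasi-Banach symmetric spaces $E(0,1)$ containing $t^{-1/p}$. The proof uses bounded free Poisson operators and an inequality for ranks, which comes from summing a geometric series in the Fock space. It needs no Johnson--Schechtman inequality, no interpolation, no partition combinatorics and no separability assumption.
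\end{abstract}

\maketitle

\section{Introduction}

Stable random variables are a classical source of isometric embeddings between Banach spaces. Bretagnolle, Dacunha-Castelle and Krivine \cite{BDK} used them to show that
\begin{quote}
$L_q(0,1)$ contains an isometric copy of $L_p(0,1)$ if $1\le q<p<2$.
\end{quote}
By integrating against a Poisson process, Johnson, Maurey, Schechtman and Tzafriri \cite[Section 8]{JMST} (see also \cite[Theorem 2.f.4]{LT}) reached a much larger class of target spaces.

\begin{thm}\label{JMST}
If $1<p<2$, then every symmetric function space $E(0,1)$ to which $t\mapsto t^{-1/p}$ belongs has a subspace isometric to $L_p(0,\infty)$.
\end{thm}

On the noncommutative side, Junge \cite{Junge} embedded $L_p$-spaces of semifinite algebras isometrically into $L_q$-spaces of finite algebras, $q<p<2$. Randrianantoanina \cite{Rand} obtained isomorphic embeddings for algebras that need not be semifinite. Recently, Huang, Junge, Sukochev and Zanin \cite[Theorem 1.2]{HJSZ} proved the following counterpart of Theorem \ref{JMST} for algebras on a separable Hilbert space.\footnote{The exponent $1/p$ printed in that statement should read $-1/p$, as it does in the abstract and in the proof in \cite{HJSZ}.} The purpose of this note is to give a simpler proof, which applies to all von Neumann algebras.

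\begin{thm}\label{main}
For every von Neumann algebra $\cM_0$, there is a noncommutative probability space $(\cN,\sigma)$ with the following property. If $0<p<2$ and a quasi-Banach symmetric function space $E(0,1)$ contains $t\mapsto t^{-1/p}$, then there is a complex-linear isometry of $L_p(\cM_0)$ into $E(\cN,\sigma)$. If $\cM_0$ acts on a separable Hilbert space, then so does $\cN$.
\end{thm}

We keep the general plan of \cite{HJSZ}. All unit vectors of a Haagerup $L_p$-space have the same singular value function, so one looks for a linear map into a finite algebra which preserves equality of singular value functions. We also take from \cite{HJSZ} the device of placing an operator in the corner of a $2\times2$ matrix and comparing moments.

The proof in \cite{HJSZ}, which is the only one we know of, is built on the noncommutative Kruglov operator constructed in \cite{JSZ}. Its values are unbounded, and their distributions are identified by a partition formula, a bound for the Bell numbers and Carleman's theorem. The operator is then extended to $L_{p/2}+L_2$ by a two-sided estimate resting on the Johnson--Schechtman inequality. Finally, a weak $L_p$ bound is obtained by noncommutative interpolation.

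None of these tools is needed here. We use the free Poisson operator, which is given by one formula for finite and infinite traces alike. Its values are bounded, so their moments determine their distributions, and the moments never have to be computed. The main point is that it \emph{does not increase the rank}, that is, the trace of the support projection. Since truncating a measurable operator at a high level is a perturbation of small rank, the extension to unbounded operators is immediate, and the weak $L_p$ bound reduces to Chebyshev's inequality. Both the rank inequality and the non-triviality of the extension follow from the single identity \eqref{key}.

The Fock space model of free Poisson variables is well known; see Glockner, Sch\"urmann and Speicher \cite{GSS}, and \cite[Section 4]{MS}. Yang \cite{Yang} developed it for arbitrary weights, and Lemma \ref{trace} below belongs to that theory. The rank inequality reflects the familiar atom at zero of a free Poisson law of rate less than one; compare the description in \cite{Yang} of the algebra associated with a finite weight. Cutting off large jumps is a standard step in the L\'evy--It\^o decomposition (see \cite{BNT} for the free case), and a free analogue of the Kruglov operator was applied to symmetric spaces by Sukochev and Zanin \cite{SZ}. No result from free probability is assumed below. We rely only on the basic facts of noncommutative integration stated in Sections \ref{S:nc} and \ref{S:Ha}.

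\section{Preliminaries}

\subsection{Symmetric function spaces}
For a measurable function $f$ on $(0,1)$, let $\mu(f)$ be the decreasing rearrangement of $|f|$. A quasi-Banach space $E(0,1)$ of measurable functions is \emph{symmetric} if $g\in E(0,1)$ and $\mu(f)\le\mu(g)$ imply that $f\in E(0,1)$ and $\norm{f}_E\le\norm{g}_E$.

\subsection{Noncommutative symmetric spaces}\label{S:nc}
The facts in this subsection can be found in \cite{DPS,FK,Nelson}. Let $\tau$ be a faithful normal semifinite trace on a von Neumann algebra $\cM$, and let $S(\cM,\tau)$ be the $*$-algebra of $\tau$-measurable operators. For $x\in S(\cM,\tau)$, we write $e^{|x|}$ for the spectral measure of $|x|$ and put
$$d_{|x|}(s)=\tau\big(e^{|x|}(s,\infty)\big),\quad s\ge0,\qquad \mu(t;x)=\inf\{s\ge0: d_{|x|}(s)\le t\},\quad t>0.$$
The function $d_{|x|}$ is right-continuous. Let $\mathfrak l(x)$ and $\mathfrak r(x)$ be the projections onto the closure of the range of $x$ and onto $(\ker x)^\perp$, respectively. The \emph{rank} of $x$ is
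$$\rk(x)=d_{|x|}(0)=\tau(\mathfrak r(x))=\tau(\mathfrak l(x)).$$
The standard inequality $d_{|x+y|}(s+t)\le d_{|x|}(s)+d_{|y|}(t)$, $s,t\ge0$, shows that the rank is subadditive and that
\begin{equation}\label{perturb}
d_{|x|}(s)\le d_{|y|}(s)+\rk(x-y),\qquad s\ge0.
\end{equation}
The space $S(\cM,\tau)$ is a complete Hausdorff topological vector space for the \emph{measure topology}, in which $x_n\to0$ means that $d_{|x_n|}(s)\to0$ for each $s>0$. In particular, $\rk(x_n)\to0$ implies that $x_n\to0$ in measure.

A \emph{noncommutative probability space} $(\cN,\sigma)$ is a von Neumann algebra with a faithful normal tracial state. The space $E(\cN,\sigma)$ consists of those $z\in S(\cN,\sigma)$ for which $\mu(z)\in E(0,1)$, with $\norm{z}_{E(\cN,\sigma)}=\norm{\mu(z)}_E$.

\subsection{The free Poisson operator}\label{S:P}
Let $\rho$ be a faithful normal semifinite trace on a von Neumann algebra $\cB$. Put $\cH=L_2(\cB,\rho)$, with $\langle b,c\rangle=\rho(c^*b)$. The $*$-algebra $\cA=\cB\cap\cH$ is dense in $\cH$. Consider the full Fock space
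$$\cF=\mathbb C\Omega\oplus\bigoplus_{n\ge1}\cH^{\otimes n},$$
where $\Omega$ is a unit vector, regarded as the empty tensor: $\Omega\otimes\eta=\eta\otimes\Omega=\eta$. For $a\in\cA$, define an operator $P(a)$ on $\cF=\mathbb C\Omega\oplus(\cH\otimes\cF)$ by
\begin{equation}\label{defP}
P(a)\Omega=a,\qquad P(a)(c\otimes\eta)=a\otimes c\otimes\eta+ac\otimes\eta+\rho(ac)\eta,
\end{equation}
where $c\in\cH$ and $\eta\in\cF$. Thus $P(a)=\ell(a)+\Lambda(a)+\ell(a^*)^*$, where $\ell(a)\eta=a\otimes\eta$, $\Lambda(a)\Omega=0$ and $\Lambda(a)(c\otimes\eta)=ac\otimes\eta$. Hence $P(a)$ is bounded, depends linearly on $a$, and satisfies $P(a)^*=P(a^*)$. Set
$$\cN=\{P(a):a\in\cA\}'',\qquad \sigma(z)=\langle z\Omega,\Omega\rangle,\quad z\in\cN.$$
The next lemma is known (see \cite{Yang}). We include the usual proof by right-hand operators, which goes back to the semicircular case \cite{VDN}.

\begin{lem}\label{trace}
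The pair $(\cN,\sigma)$ is a noncommutative probability space.
\end{lem}

\begin{proof}
For $b\in\cA$, define the mirror image of \eqref{defP} by
$$Q(b)\Omega=b,\qquad Q(b)(\eta\otimes c)=\eta\otimes c\otimes b+\eta\otimes cb+\rho(cb)\eta.$$
Since $\rho$ is a trace, $Q(b)$ is also bounded and $Q(b)^*=Q(b^*)$. The operators $P(a)Q(b)$ and $Q(b)P(a)$ agree on tensors of length at least two, because $P(a)$ affects only the first factor and $Q(b)$ only the last. Both send $\Omega$ to $a\otimes b+ab+\rho(ab)\Omega$, and both send $c\in\cH$ to
$$a\otimes c\otimes b+ac\otimes b+a\otimes cb+acb+\rho(ac)b+\rho(cb)a+\rho(acb)\Omega.$$
Hence $Q(b)\in\cN'$.

The vector $Q(b_n)\cdots Q(b_1)\Omega$ equals $b_1\otimes\cdots\otimes b_n$ plus a linear combination of shorter tensors with factors in $\cA$. By induction on $n$, all such tensors lie in $\cN'\Omega$. So $\Omega$ is cyclic for $\cN'$, hence separating for $\cN$, and the normal state $\sigma$ is faithful. For $z\in\cN$ and $a\in\cA$,
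$$\sigma(zP(a))=\langle zQ(a)\Omega,\Omega\rangle=\langle z\Omega,Q(a^*)\Omega\rangle=\langle z\Omega,P(a^*)\Omega\rangle=\sigma(P(a)z).$$
The elements $w\in\cN$ with $\sigma(zw)=\sigma(wz)$ for all $z\in\cN$ form a weakly closed unital algebra. It contains the self-adjoint set $P(\cA)$, so it equals $\cN$.
\end{proof}

\subsection{The Haagerup $L_p$-spaces}\label{S:Ha}
Let $\cM_0$ be any von Neumann algebra. Let $\mathfrak M$ be its crossed product by the modular group of a faithful normal semifinite weight, and let $\tau$ be the canonical faithful normal semifinite trace on $\mathfrak M$. By their definition \cite{Ha}, the spaces $L_p(\cM_0)$, $0<p<\infty$, are linear subspaces of $S(\mathfrak M,\tau)$. Their quasi-norms satisfy $\mu(t;x)=\norm{x}_pt^{-1/p}$ for all $t>0$ \cite[Lemma 4.8]{FK}, that is,
\begin{equation}\label{Haag}
d_{|x|}(s)=\norm{x}_p^p\,s^{-p},\qquad x\in L_p(\cM_0),\quad s>0.
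\end{equation}
For semifinite $\cM_0$, these spaces are isometric to the usual tracial $L_p$-spaces. If $\cM_0$ acts on a separable Hilbert space, then so does $\mathfrak M$, and $L_2(\mathfrak M,\tau)$ is separable.

\section{Proof of Theorem \ref{main}}

Fix $\cM_0\ne\{0\}$, and let $(\mathfrak M,\tau)$ be as in Section \ref{S:Ha}. From now on, $(\cN,\sigma)$ is the probability space constructed in Section \ref{S:P} from $\cB=\mathbb M_2(\mathfrak M)$ and $\rho=\tau\otimes{\rm Tr}$. It depends neither on $p$ nor on $E$, and $\cF$ is separable whenever $\cM_0$ acts on a separable Hilbert space. For $x\in\mathfrak M\cap L_2(\mathfrak M,\tau)$, put
$$\widehat x=\begin{pmatrix}0&x\\0&0\end{pmatrix}\in\cA,\qquad v(x)=P(\widehat x)\in\cN.$$
The map $v$ is complex-linear. Since $v(x)\Omega=\widehat x$, we have
\begin{equation}\label{L2}
\sigma(|v(x)|^2)=\tau(|x|^2).
\end{equation}
Two further properties of $v$ are required. The first plays the role of \cite[Lemma~3.5]{HJSZ}.

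\begin{lem}\label{law}
If $x,y\in\mathfrak M\cap L_2(\mathfrak M,\tau)$ and $\tau(|x|^{2m})=\tau(|y|^{2m})$ for all integers $m\ge1$, then $d_{|v(x)|}=d_{|v(y)|}$.
\end{lem}

\begin{proof}
Let $a=\widehat x$. Expanding
$$\sigma(|v(x)|^{2n})=\big\langle (P(a^*)P(a))^n\Omega,\Omega\big\rangle$$
by repeated use of \eqref{defP}, we obtain a polynomial, depending only on $n$, in the numbers $\rho(w)$, where $w$ runs over the words in $a,a^*$ of length at least two. A word in which the letters do not alternate is zero, because $a^2=0$. An alternating word of odd length is an off-diagonal matrix and has trace zero. An alternating word of length $2m$ has trace $\tau((x^*x)^m)=\tau((xx^*)^m)$.

It follows that $|v(x)|^2$ and $|v(y)|^2$ have the same moments. These operators are bounded, so their spectral distributions coincide by the Weierstrass approximation theorem.
\end{proof}

The second property takes the place of the norm estimates in \cite{HJSZ}.

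\begin{lem}\label{rank}
\begin{enumerate}
\item For every projection $e\in\mathfrak M$ with $\tau(e)<1$, there is a non-zero vector $\xi_e\in\cF$ such that
\begin{equation}\label{key}
v(x)\xi_e=(\widehat x-\widehat{xe})\otimes\xi_e,\qquad x\in\mathfrak M\cap L_2(\mathfrak M,\tau).
\end{equation}
\item For every $x\in\mathfrak M\cap L_2(\mathfrak M,\tau)$, we have $\rk(v(x))\le\rk(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The matrix $g=\left(\begin{smallmatrix}0&0\\0&e\end{smallmatrix}\right)$ satisfies $\norm{g}_{\cH}^2=\tau(e)<1$, so the orthogonal series
$$\xi_e=\Omega-g+g\otimes g-g\otimes g\otimes g+\cdots$$
converges in $\cF$. We have
$$\xi_e=\Omega-g\otimes\xi_e,\qquad\langle\xi_e,\Omega\rangle=1,\qquad\norm{\xi_e}^2=\frac1{1-\tau(e)}.$$
The matrix $\widehat xg=\widehat{xe}$ has trace zero. Therefore \eqref{defP} gives
$$v(x)\xi_e=\widehat x-\widehat x\otimes g\otimes\xi_e-\widehat{xe}\otimes\xi_e=\widehat x\otimes\xi_e-\widehat{xe}\otimes\xi_e.$$

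(2) Since $\sigma$ is a state, we may assume that $\rk(x)<1$. Take $e=\mathfrak r(x)$. Then $xe=x$, so $v(x)\xi_e=0$ by \eqref{key}. If $q\in\cN$ is the projection onto $\ker v(x)$, then $q\xi_e=\xi_e$ and
$$1=|\langle\xi_e,q\Omega\rangle|^2\le\norm{\xi_e}^2\norm{q\Omega}^2=\frac{\sigma(q)}{1-\tau(e)}.$$
Thus $\rk(v(x))=1-\sigma(q)\le\tau(e)=\rk(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $0<p<2$. For $x\in L_p(\cM_0)$ and $s>0$, let $x_s=x\,e^{|x|}[0,s]\in\mathfrak M$. By \eqref{Haag}, we have $\rk(x-x_s)=\norm{x}_p^ps^{-p}$ and
\begin{equation}\label{moments}
\tau(|x_s|^{2m})=\norm{x}_p^p\int_0^su^{2m}\,p\,u^{-p-1}\,du=\frac{p\norm{x}_p^p}{2m-p}\,s^{2m-p},\qquad m\ge1.
\end{equation}
The integral converges because $p<2$. In particular, $x_s\in L_2(\mathfrak M,\tau)$, so $v(x_s)$ is defined.

\smallskip
{\bf Step 1: the map.} For $n\ge s$, we have $x_n-x_s=x\,e^{|x|}(s,n]$, so Lemma \ref{rank}(2) gives
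$$\rk\big(v(x_n)-v(x_s)\big)\le\norm{x}_p^ps^{-p}.$$
Hence the sequence $(v(x_n))_{n\ge1}$ is Cauchy in measure. Let $Tx\in S(\cN,\sigma)$ be its limit. By \eqref{perturb}, for $\varepsilon>0$ and $n\ge s$,
$$d_{|Tx-v(x_s)|}(\varepsilon)\le d_{|Tx-v(x_n)|}(\varepsilon)+\norm{x}_p^ps^{-p}.$$
Letting $n\to\infty$ and then $\varepsilon\to0$, we get
\begin{equation}\label{approx}
\rk\big(Tx-v(x_s)\big)\le\norm{x}_p^ps^{-p},\qquad s>0.
\end{equation}

The map $T$ is linear. Indeed, if $x,y\in L_p(\cM_0)$, $\lambda\in\mathbb C$ and $z=x+\lambda y$, then the rank of
$$z_n-x_n-\lambda y_n=(x-x_n)+\lambda(y-y_n)-(z-z_n)$$
tends to zero. By Lemma \ref{rank}(2), $v(z_n)-v(x_n)-\lambda v(y_n)\to0$ in measure, that is, $Tz=Tx+\lambda Ty$.

\smallskip
{\bf Step 2: the distribution.} Let $\norm{x}_p=1$. By \eqref{perturb} and \eqref{approx},
\begin{equation}\label{limit}
d_{|Tx|}(s)=\lim_{n\to\infty}d_{|v(x_n)|}(s),\qquad s\ge0.
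\end{equation}
By \eqref{moments} and Lemma \ref{law}, the right-hand side is the same for all unit vectors $x$. By homogeneity, there is a function $f_p$ on $(0,1)$ such that
\begin{equation}\label{profile}
\mu(Tx)=\norm{x}_p\,f_p,\qquad x\in L_p(\cM_0).
\end{equation}

\smallskip
{\bf Step 3: the upper bound.} Let $\norm{x}_p=1$ and $s>0$. Using \eqref{perturb} and \eqref{approx}, then Chebyshev's inequality and \eqref{L2}, and finally \eqref{moments}, we obtain
$$d_{|Tx|}(s)\le d_{|v(x_s)|}(s)+s^{-p}\le s^{-2}\tau(|x_s|^2)+s^{-p}=\frac2{2-p}\,s^{-p}.$$
In other words,
\begin{equation}\label{upper}
f_p(t)\le\Big(\frac2{2-p}\Big)^{1/p}t^{-1/p},\qquad0<t<1.
\end{equation}

\smallskip
{\bf Step 4: non-triviality.} Let $\norm{x}_p=1$ and $e=e^{|x|}(2,\infty)$, so that $\tau(e)=2^{-p}<1$. For $n\ge2$, we have $x_n-x_ne=x_2$, which is non-zero by \eqref{moments}. By \eqref{key},
$$v(x_n)\xi_e=\widehat{x_2}\otimes\xi_e\ne0,\qquad n\ge2.$$
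So the ranges of these operators $v(x_n)$ share a non-zero vector, and the projection $q=\bigwedge_{n\ge2}\mathfrak l(v(x_n))\in\cN$ is non-zero. Taking $s=0$ in \eqref{limit}, we get $\rk(Tx)\ge\sigma(q)>0$. Hence $f_p\ne0$.

\smallskip
Now let $E(0,1)$ contain $t\mapsto t^{-1/p}$. Then $f_p\in E(0,1)$ by \eqref{upper}, and $\norm{f_p}_E>0$ by Step 4. By \eqref{profile}, the map $x\mapsto\norm{f_p}_E^{-1}\,Tx$ is a linear isometry of $L_p(\cM_0)$ into $E(\cN,\sigma)$.
\end{proof}

\begin{rem}
The map $T$ does not depend on $E$. Up to a scalar factor, it is simultaneously an isometry into $L_{p,\infty}(\cN,\sigma)$ and into each $L_q(\cN,\sigma)$, $0<q<p$. For $\cM_0$ of type III, the latter embeddings give the answers found in \cite{HJSZ} to the two questions of Randrianantoanina \cite{Rand}.
\end{rem}

\begin{rem}
A separate result, \cite[Corollary 3.7]{HJSZ}, says that the target algebra can be taken hyperfinite when $\cM_0$ is hyperfinite and acts on a separable Hilbert space. It relies on an additional feature of the tensor product construction in \cite{JSZ}, and we do not reprove it here.
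\end{rem}

\end{document}
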